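\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\def\ov{\overline}

\title[Direct squares of the small Ree groups and $J_1$]{A short proof of recognizability of the direct squares of the small Ree groups and the Janko group $J_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Moghaddamfar, Vasil'ev, and Wang proved that if $L$ is a simple small Ree group or the Janko group $J_1$, then every finite group with the same element orders as $L\times L$ is isomorphic to $L\times L$. We give a shorter proof that covers both cases at once. It rests on an elementary fixed-point property of elements of order $3$ and needs no information on the irreducible modular representations of the simple groups involved.
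\end{abstract}

\footnotetext{{\em $2020$ Mathematics Subject Classification}: 20D60, 20D06.\\
{\em Keywords}: element orders, recognition by spectrum, direct square, small Ree group, Janko group, coprime action.}

\maketitle

\section{Introduction}

All groups in this paper are finite. The {\em spectrum} $\omega(G)$ of a group $G$ consists of the orders of its elements, and groups with equal spectra are {\em isospectral}. One calls $G$ {\em recognizable} if its spectrum determines it up to isomorphism, and {\em unrecognizable} if infinitely many pairwise nonisomorphic groups share this spectrum. In 1993, Brandl and Shi~\cite{BS} showed that the nonabelian simple groups with abelian Sylow $2$-subgroups are recognizable. These are certain linear groups $L_2(u)=PSL_2(u)$, the small Ree groups $R(q)={}^2G_2(q)$, and the Janko group~$J_1$. The recognition problem has since been settled for all nonabelian simple groups~\cite{GSV}.

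Less is known about direct products. The usual tool is the {\em prime graph} $\Gamma(G)$, whose vertices are the prime divisors of $|G|$, two distinct primes being adjacent when their product lies in $\omega(G)$. For a direct square this graph is complete. Wang, Vasil'ev, Grechkoseeva, and Zhurtov~\cite{WVGZ} got around this obstacle with a nonsolvability criterion, which they applied to the squares of the Suzuki groups. Building on it, Li, Moghaddamfar, Vasil'ev, and Wang~\cite{LMVW} obtained the following results.

\begin{theorem}\label{th1}
For $q=3^\alpha$ with odd $\alpha\geq3$, the group $R(q)\times R(q)$ is recognizable.
\end{theorem}

\begin{theorem}\label{th2}
The group $J_1\times J_1$ is recognizable.
\end{theorem}

\begin{corollary}\label{cor}
The direct square of a nonabelian simple group with abelian Sylow $2$-subgroups is recognizable if this group is $R(q)$ or $J_1$, and is unrecognizable in all other cases.
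\end{corollary}

Grechkoseeva and Vasil'ev later showed that $R(q)^3$ and $J_1^4$ are unrecognizable~\cite{GV1} and studied the corresponding almost simple groups~\cite{GV2}. The only earlier proof of Theorems~\ref{th1} and~\ref{th2} known to us is the original one. It treats the two theorems separately and goes through the possible numbers and types of composition factors. It relies on theorems about minimal polynomials and eigenvalues in modular representations of $L_2(u)$, $R(q)$, and $J_1$, on Brauer characters of $J_1$, on the general extension theorem for the Hall property $D_\pi$, and on a refinement of Zsigmondy's theorem for Ree groups.

We prove both theorems by one argument that uses none of these tools. Like the original proof, it depends on Walter's theorem~\cite{Wa} and on the standard structure of the groups in his list. The other results we quote are classical, and we include a short proof of the case of the nonsolvability criterion that we need.

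The idea is as follows. There is a set $\tau$ of three or four primes such that no element order of $L\times L$ is divisible by three primes from $\tau\cup\{3\}$. Fixed points of elements of order $3$ show that, in a group isospectral to $L\times L$, a solvable subgroup with nonsolvable normalizer involves at most two primes from~$\tau$ (Lemma~\ref{l:main}). This statement replaces the case analysis. It gives a prime in $\tau$ that occurs only in nonabelian composition factors, and every such prime has to occur in two of them.

Several ideas are borrowed. Applying Higman's theorem to the centralizer of an element of prime order, and letting one simple factor act on the fixed points of an element of the other, are both used in~\cite{WVGZ,LMVW}. Lemma~\ref{l:k} follows an argument of~\cite{LMVW}. Our elements of order $3$ play a role similar to that of involutions in Vasil'ev's structure theorem~\cite{V}. The two-dimensional calculation in Lemma~\ref{l:quad} is the one familiar from the theory of $p$-stability \cite[Section~3.8]{Gor}.

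Section~2 deals with solvable groups and coprime action, and Section~3 with groups having abelian Sylow $2$-subgroups. The theorems and the corollary are proved in Section~4.

\section{Preliminaries}

We write $\pi(n)$ for the set of primes dividing $n$, put $\pi(G)=\pi(|G|)$, and denote by $\mu(G)$ the set of members of $\omega(G)$ that are maximal under divisibility. The set of nonidentity elements of $A$ is $A^\#$. An element $y$ {\em has a fixed point} in $X$ if $C_X(y)\neq1$. By Zsigmondy's theorem~\cite{Zs}, for every $n\geq3$ there is a prime modulo which $3$ has order~$n$. It is called a {\em primitive prime divisor} of $3^n-1$.

The first four lemmas are well known.

\begin{lemma}[{Higman \cite[Theorem~1]{Hig}}]\label{l:hig}
If $H$ is solvable, then among any three vertices of $\Gamma(H)$ two are adjacent.
\end{lemma}

\begin{lemma}[{Hall \cite[Theorem~D5]{Hall}}]\label{l:hall}
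Let $\rho$ be a set of primes such that the order of each chief factor of $G$ is divisible by at most one prime from~$\rho$. Then $G$ has a solvable Hall $\rho$-subgroup containing a conjugate of every $\rho$-subgroup of~$G$.
\end{lemma}

\begin{lemma}\label{l:cop}
Let $X$ be a nontrivial $p$-group.
\begin{enumerate}
\item[(1)] If an abelian $p'$-group $A$ acts on $X$, then $X$ is generated by the subgroups $C_X(B)$ with $A/B$ cyclic. In particular, if a noncyclic $p'$-group of odd prime power order acts on $X$, then one of its nonidentity elements has a fixed point in~$X$.
\item[(2)] Let a $p'$-group $Z\rtimes\langle y\rangle$ of odd order act on $X$, where $|y|$ is a prime not dividing~$|Z|$. If $C_X(y)=1$, then $[Z,y]$ centralizes~$X$.
\item[(3)] If $p=3$ and $X$ has no elementary abelian subgroup of order $27$, then $\Aut X$ is a $\{2,3\}$-group and so is solvable.
\end{enumerate}
\end{lemma}

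\begin{proof}
See \cite[8.3.4]{KS} for (1), \cite[Theorem~3.4]{BG} applied to $X/\Phi(X)$ for (2), and \cite[Theorem~5.4.15]{Gor} for~(3).
\end{proof}

\begin{lemma}[{see \cite[Lemma~1]{Maz}}]\label{l:frob}
Let a Frobenius group with kernel $N$ and complement $\langle y\rangle$ of order $n$ act on a vector space $V$ over $\mathbb F_p$. If $p\nmid|N|$ and $N$ acts nontrivially, then $1+y+\dots+y^{n-1}\neq0$ on~$V$. In particular, $C_V(y)\neq0$.
\end{lemma}

The next lemma is essentially the odd order case of \cite[Theorem~1]{WVGZ}. Our proof begins in the same way as the one given there but has a shorter ending.

\begin{lemma}\label{l:four}
Let $H$ be a solvable group of odd order with $|\pi(H)|=4$, and suppose that no element order of $H$ is divisible by three distinct primes. Then $H$ has a nontrivial cyclic Sylow subgroup, and $\Gamma(H)$ is not complete.
\end{lemma}

\begin{proof}
The second claim follows from the first. Indeed, if a Sylow $p$-subgroup is cyclic and $\Gamma(H)$ is complete, then the other three primes are pairwise nonadjacent vertices in the prime graph of the centralizer of a subgroup of order $p$, contrary to Lemma~\ref{l:hig}.

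Suppose that all Sylow subgroups are noncyclic. Then every Hall subgroup $A\neq1$ has a noncyclic Fitting subgroup, since otherwise $A$ is supersolvable and has a normal cyclic Sylow subgroup. So we can choose a noncyclic normal $p$-subgroup in $H$ for some $p$, pass to a Hall $p'$-subgroup, and repeat. This gives noncyclic subgroups $P,Q,R,T$ of pairwise coprime prime power orders, each normalized by those after it. We may take $T\simeq C_t\times C_t$ for a prime~$t$.

Let $y\in T^\#$ and $Z\in\{Q,R\}$, and let $X\neq1$ be a $ZT$-invariant subgroup of a group preceding $Z$ in this list. Lemma~\ref{l:cop}(2), and Lemma~\ref{l:cop}(1) applied to the action of $C_Z(y)$ on $C_X(y)$, give the following:
\begin{enumerate}
\item[(a)] if $C_X(y)=1$, then $[Z,y]$ centralizes $X$;
\item[(b)] if $C_X(y)\neq1$, then $C_Z(y)$ is cyclic, and so $[Z,y]\neq1$.
\end{enumerate}

Assume first that $Q_0=C_Q(P)\neq1$. No element of $T^\#$ or $R^\#$ has fixed points in both $P$ and~$Q_0$. Since $T$ has more than two subgroups of order $t$, we can write $\{P,Q_0\}=\{X,X_1\}$ so that $T$ is generated by elements without fixed points in~$X$. By~(a), $[R,T]$ centralizes~$X$. Take $y\in T^\#$ with $C_X(y)\neq1$. Then $C_{X_1}(y)=1$, so by (a) and (b) the group $[R,y]$ is nontrivial and centralizes both $X$ and $X_1$, a contradiction.

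Thus $C_Q(P)=1$. Suppose that $C_P(y)=1$ for some $y\in T^\#$. By (a), $y$ centralizes $Q$, and $[R,y]$ centralizes~$P$. Hence $[R,y]$ centralizes $PQ$, and $[R,y]\neq1$ by~(b). This is impossible because $\Gamma(PQ)$ has an edge by Lemma~\ref{l:cop}(1).

So every $y\in T^\#$ has a fixed point in~$P$. Then $C_R(y)$ is cyclic by (b), and Lemma~\ref{l:hig} applied to $C_{PQR}(y)$ shows that $C_Q(y)=1$ or $C_R(y)=1$. The cyclic groups $C_R(y)$ generate the noncyclic group $R$, so $T$ is generated by elements with fixed points in~$R$. These have no fixed points in $Q$, whence $[R,T]$ centralizes $Q$ by~(a). On the other hand, some $y\in T^\#$ has a fixed point in $Q$, and then $C_R(y)=1$ and $R=[R,y]$. Therefore $R$ centralizes~$Q$. Finally, some $z\in R^\#$ has a fixed point in $P$, and some element of $Q^\#$ has a fixed point in $C_P(z)$. This yields an element whose order is divisible by three primes, a contradiction.
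\end{proof}

\section{Groups with abelian Sylow 2-subgroups}

A group without elements of order $4$ has elementary abelian Sylow $2$-subgroups. We use the following form of Walter's theorem \cite[Theorem~I]{Wa}, in which the groups of Ree type are identified by~\cite{Bom}.

\begin{lemma}\label{l:walter}
Let $4\notin\omega(G)$ and let $K$ be the solvable radical of~$G$. Then the socle of $G/K$ has odd index. Every nonabelian simple section of $G$ is isomorphic to $L_2(u)$ with $u>3$ and either $u$ even or $u\equiv\pm3\pmod 8$, to $R(3^\beta)$ with odd $\beta\geq3$, or to~$J_1$.
\end{lemma}

The facts in the next two lemmas are standard. See \cite[Sections~II.8 and~V.25]{Hup} for $L_2(u)$, \cite{Ree,Ward} and \cite[Lemma~4]{BS} for $R(q)$, and \cite{Atlas} for~$J_1$.

\begin{lemma}\label{l:simple}
Let $M$ be one of the simple groups in Lemma~{\rm\ref{l:walter}}.
\begin{enumerate}
\item[(1)] Let $c\in\pi(M)$ be odd, with $c>3$ if $M$ is a Ree group. Then the subgroups of order $c$ in $M$ are conjugate and have solvable centralizers.
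\item[(2)] Let $\Psi$ be the cyclic group of standard field automorphisms of $M$, with $\Psi=1$ for~$J_1$. Then $M\rtimes\Psi$ has index at most $2$ in $\Aut M$, and $6$ divides $|C_M(\Psi)|$.
\item[(3)] Let $M=L_2(u)$, where $u$ is a power of a prime $v$, and let $d=(2,u-1)$. Then $\mu(M)=\{v,(u-1)/d,(u+1)/d\}$, and the Schur multiplier of $M$ has order at most~$2$. For odd $u$ the group $M$ contains $A_4$, and for even $u$ its subgroups of odd order are cyclic.
\end{enumerate}
\end{lemma}

In (1), the Sylow $c$-subgroups are cyclic unless $M=L_2(c^\beta)$. In that case $\beta$ is odd, so $\mathbb F_c$ contains a nonsquare of $\mathbb F_{c^\beta}$, and the conjugacy follows.

\begin{lemma}\label{l:L}
Let $q=3^\alpha$ with odd $\alpha\geq3$.
\begin{enumerate}
\item[(1)] $|R(q)|=q^3(q-1)(q^3+1)$ and
$$\mu(R(q))=\{6,\ 9,\ q-1,\ (q+1)/2,\ q-\sqrt{3q}+1,\ q+\sqrt{3q}+1\}.$$
\item[(2)] $R(q)$ contains $L_2(q)$ and Frobenius groups $2^2{:}3$, $2^3{:}7$, and $3^\alpha{:}r$ for each odd $r\in\pi(q-1)$.
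\item[(3)] A field automorphism of order $n$ centralizes a subgroup $R(q^{1/n})$, which contains $R(3)\simeq L_2(8){:}3$.
\item[(4)] $R(q)$ has a $\Psi$-invariant Sylow $3$-subgroup $U$. The quotient $U/U'$ is the additive group of $\mathbb F_q$ with the natural action of $\Psi$, and all elements of $U\setminus U'$ have order~$9$.
\item[(5)] $\mu(J_1)=\{6,7,10,11,15,19\}$ and $\Out J_1=1$. The group $J_1$ contains $L_2(11)$ and Frobenius groups $2^2{:}3$, $11{:}5$, and $2^3{:}7$.
\end{enumerate}
\end{lemma}

We now establish the property of elements of order $3$ on which the proof is based.

\begin{lemma}\label{l:quad}
Let a group $N$ with $4\notin\omega(N)$ act on a finite vector space $V$ of odd characteristic. Suppose that $C_N(V)\leq Z\unlhd N$ and $N/Z\simeq L_2(u)$, $u>3$. Then $1+x+x^2\neq0$ on $V$ for every $x\in N\setminus Z$ of order~$3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:simple}(1),(3), there is a conjugate $y$ of $x$ such that the image of $D=\langle x,y\rangle$ in $N/Z$ has even order. Indeed, for odd $u$ we can make this image $A_4$, and for even $u$ we can make it nonabelian.

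Suppose that $1+x+x^2=0$, and so $1+y+y^2=0$, on~$V$. Extend the scalars to an algebraically closed field, and let $W$ be a composition factor of $V$ as a $D$-module. Take a nonzero $w\in W$ with $wxy=\lambda w$. Then
$$wx^2=-w-wx\quad\text{and}\quad wy=\lambda^{-1}wxy^2=-w-\lambda^{-1}wx.$$
So the span of $w$ and $wx$ is $D$-invariant, and $\dim W\leq2$. The determinants of elements of $D$ on $W$ are cube roots of unity, so the only possible involution in the image of $D$ in $GL(W)$ is~$-1$. As there are no elements of order $4$, this image has a Sylow $2$-subgroup of order at most $2$, and hence a normal $2$-complement. Being generated by $3$-elements, it has odd order.

This holds for every $W$ and the characteristic is odd, so $D/C_D(V)$ has odd order. This contradicts the choice of~$y$.
\end{proof}

\begin{lemma}\label{l:fix}
Let a nonsolvable group $N$ with $4\notin\omega(N)$ act on nontrivial groups $X_1$ and $X_2$ whose orders are prime powers coprime to~$6$. Then some element of order $3$ in $N$ has fixed points in both $X_1$ and~$X_2$.
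\end{lemma}

\begin{proof}
We may assume that $X_1$ and $X_2$ are elementary abelian and that all proper subgroups of $N$ are solvable. Then $N$ is perfect, every proper normal subgroup lies in the Frattini subgroup $\Phi(N)$, and $N/\Phi(N)$ is a minimal simple group. By Lemmas~\ref{l:walter} and~\ref{l:L}, it is isomorphic to some $L_2(u)$.

Suppose that $N$ has an elementary abelian subgroup $A$ of order $27$. By Lemma~\ref{l:cop}(1), there are subgroups $B_i$ of index at most $3$ in $A$ with $C_{X_i}(B_i)\neq1$. Any nonidentity element of $B_1\cap B_2$ is as required.

Otherwise $N$ centralizes $O_3(N)$ by Lemma~\ref{l:cop}(3). Since $\Phi(N)$ is nilpotent and the Schur multiplier of $L_2(u)$ is a $2$-group, $\Phi(N)$ is then a $3'$-group. Take $x\in N$ of order~$3$. For each $i$, either $N$ centralizes $X_i$, or $C_N(X_i)\leq\Phi(N)$ and Lemma~\ref{l:quad} gives $0\neq X_i(1+x+x^2)\leq C_{X_i}(x)$.
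\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Let $L$ be $R(q)$ or $J_1$, and let $\omega(G)=\omega(L\times L)$. We partition the odd primes of $\pi(G)=\pi(L)$ into nonempty {\em blocks}. For $L=R(q)$ these are
$$\pi_0=\{3\},\quad \pi_1=\pi\bigl(\tfrac{q-1}2\bigr),\quad \pi_2=\pi\bigl(\tfrac{q+1}4\bigr),\quad \pi_{3,4}=\pi(q\mp\sqrt{3q}+1).$$
Here $\pi_3\cup\pi_4=\pi(q^2-q+1)$, $5\notin\pi(L)$, and $7\in\pi_2\cup\pi_3\cup\pi_4$. For $L=J_1$ the blocks are $\pi_0=\{3,5\}$, $\{7\}$, $\{11\}$, and $\{19\}$.

Primes from different blocks are nonadjacent in $\Gamma(L)$. Hence a product of three primes from different blocks never lies in $\omega(G)$, and we call such a product {\em forbidden}. We also read off from $\mu(L)$ that $\omega(G)$ does not contain the following numbers:
\begin{equation}\label{eq:no}
\begin{array}{ll}
4,\ 27,\ 18r,\ 18s,\ 2rs\quad(r\in\pi_3,\ s\in\pi_4)&\text{if }L=R(q),\\[2pt]
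2\cdot7\cdot19,\ 330,\ p^2\quad(p\text{ a prime})&\text{if }L=J_1.
\end{array}
\end{equation}

Let $\tau$ consist of one prime from each block other than $\pi_0$. For $L=R(q)$, we include in $\tau$ primitive prime divisors $r_1\in\pi_1$ of $3^\alpha-1$ and $r_6\in\pi_3\cup\pi_4$ of $3^{6\alpha}-1$. Put $\sigma=\tau\cup\{3\}$. All primes in $\tau$ are at least $7$, and any two primes in $\sigma$ are adjacent in~$\Gamma(G)$.

\begin{lemma}\label{l:ident}
Let $M$ be a nonabelian simple section of~$G$.
\begin{enumerate}
\item[(1)] If $L=J_1$, then $M$ is $A_5$, $L_2(11)$, or $J_1$. In particular, $M\simeq J_1$ if $7$ or $19$ divides~$|M|$.
\item[(2)] If $3$ and some $|\tau|-1$ primes from $\tau$ are pairwise nonadjacent vertices of $\Gamma(M)$, then $M\simeq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $9\notin\omega(G)$, the group $M$ is not a Ree group. Element orders in $G$ do not exceed $285$, so if $M=L_2(u)$, then $u<570$ is a power of a prime from $\pi(J_1)$. Among such $u$ allowed by Lemma~\ref{l:walter}, only $4$, $5$, and $11$ satisfy $\pi(M)\subseteq\pi(J_1)$ and $9\notin\omega(M)$.

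(2) For $L=J_1$, apply (1). Let $L=R(q)$. Then $\Gamma(M)$ has four pairwise nonadjacent vertices and $5\notin\pi(M)$, so $M=R(3^\beta)$. A primitive prime divisor of $3^{6\beta}-1$ divides $|M|$ and hence $3^{6\alpha}-1$, so $\beta$ divides~$\alpha$. Conversely, $r_1$ or $r_6$ divides $(3^\beta-1)(3^{3\beta}+1)$. As $3$ has odd order $\alpha$ modulo $r_1$ and order $6\alpha$ modulo $r_6$, in either case $\alpha$ divides~$\beta$.
\end{proof}

\begin{lemma}\label{l:main}
If $Y$ is a solvable subgroup of $G$ and $N_G(Y)$ is nonsolvable, then at most two primes from $\tau$ divide~$|Y|$.
\end{lemma}

\begin{proof}
Suppose that three primes from $\tau$ divide $|Y|$. The Sylow bases of $Y$ are conjugate, so by the Frattini argument there is a perfect subgroup $N\neq1$ of $N_G(Y)$ normalizing pairwise permutable Sylow subgroups $P_1,P_2,P_3$ of $Y$ for these primes.

We claim that some $x\in N$ of order $3$ has fixed points in all three~$P_i$. Let $T$ be a Sylow $3$-subgroup of~$N$. If $T$ is cyclic, then the subgroups of order $3$ in $N$ are conjugate, and it suffices to apply Lemma~\ref{l:fix} to each $P_i$ separately. If $T$ is not cyclic, then Lemma~\ref{l:four} applied to $P_1P_2P_3T$ shows that some $P_i$ is cyclic. The perfect group $N$ centralizes it, and we apply Lemma~\ref{l:fix} to the other two.

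By Lemma~\ref{l:hig}, two of the three primes are adjacent in $\Gamma(C_Y(x))$. Together with $3$ they give a forbidden element order.
\end{proof}

Let $K$ be the solvable radical of $G$, let $\ov G=G/K$, and let $S=S_1\times\dots\times S_k$ be the socle of $\ov G$, with all $S_i$ simple. By Lemma~\ref{l:walter}, the group $\ov G/S$ has odd order and so is solvable.

\begin{lemma}\label{l:k}
We have $1\leq k\leq2$ if $L=R(q)$, and $1\leq k\leq3$ if $L=J_1$.
\end{lemma}

\begin{proof}
Suppose that three primes from $\tau$ do not divide $|S|$, and let $\rho$ consist of these primes and~$3$. Lemma~\ref{l:hall} gives a solvable Hall $\rho$-subgroup of $G$ with complete prime graph, contrary to Lemma~\ref{l:four}. So at least $|\tau|-2$ primes from $\tau$ divide $|S|$, and in particular $k\geq1$.

If $L=R(q)$, then $\pi(S)$ meets two blocks other than $\pi_0$, and every $|S_i|$ is divisible by $3$ and by a larger prime. For $k\geq3$, elements from three different factors would then give a forbidden order. If $L=J_1$, then some $|S_i|$ is divisible by $11$ and all of them by $30$, by Lemma~\ref{l:ident}(1). So $k\geq4$ would give $330\in\omega(G)$.
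\end{proof}

If $L=J_1$, then $\Out S$ is a $\{2,3\}$-group, so no prime from $\tau$ divides $|\ov G:S|$. If $L=R(q)$, then every $S_i$ is normal in $\ov G$, since $k\leq2$ and $|\ov G:S|$ is odd. By Lemma~\ref{l:simple}(2), in this case
$$\ov G=S\rtimes F,$$
where $F$ is an abelian group acting on each $S_i$ by standard field automorphisms, and $6$ divides every $|C_{S_i}(F)|$. As $F$ centralizes an element of order $3$, at most one prime from $\tau$ divides~$|F|$.

Call a prime from $\tau$ {\em good} if it divides neither $|K|$ nor $|\ov G:S|$. By Lemma~\ref{l:main}, at most two primes from $\tau$ divide $|K|$. Thus in both cases a good prime exists.

\begin{lemma}\label{l:good}
Every good prime divides the orders of at least two factors~$S_i$.
\end{lemma}

\begin{proof}
Suppose that a good prime $c$ divides $|S_1|$ only. By Lemma~\ref{l:simple}(1) and Sylow's theorem, all subgroups of order $c$ in $G$ are conjugate. Let $x\in G$ have order $c$ and put $X=C_G(x)$. Then the primes in $\sigma\setminus\{c\}$ all divide $|X|$ and are pairwise nonadjacent in $\Gamma(X)$. So $X$ is nonsolvable by Lemma~\ref{l:hig}. Since $c\nmid|K|$, the image $\ov X$ of $X$ in $\ov G$ is $C_{\ov G}(\ov x)$. As $C_{S_1}(\ov x)$ is solvable, it follows that $k\geq2$, and then $S_2\leq\ov X$.

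Let $a\in\tau\setminus\{c\}$. We show that $a$ divides $|S_2|$. If $a$ divides $|K\cap X|$, then a Sylow $a$-subgroup of $K\cap X$ has a nonsolvable normalizer in $X$, and Lemma~\ref{l:fix} gives $3a\in\omega(X)$, which is false. So $\ov X$ contains an element $g$ of order~$a$. It normalizes $S_2$ because $a>k$. If $a\nmid|S_2|$, then by Lemma~\ref{l:simple}(2) and Sylow's theorem, $g$ acts on $S_2$ as a conjugate of a possibly trivial field automorphism. It therefore centralizes an element of order $3$ in $S_2$, and again $3a\in\omega(X)$.

Thus the primes in $\sigma\setminus\{c\}$ are pairwise nonadjacent vertices of $\Gamma(S_2)$. By Lemma~\ref{l:ident}(2), $S_2\simeq L$. Hence $c$ divides $|S_2|$, a contradiction.
\end{proof}

\begin{lemma}\label{l:top}
$\ov G=S\simeq L\times L$.
\end{lemma}

\begin{proof}
Let $c$ be a good prime. We may assume that it divides $|S_1|$ and $|S_2|$. The preimage in $G$ of a Sylow $c$-subgroup of $S_2$ is solvable and is normalized by the preimage of~$S_1$. By Lemma~\ref{l:main}, at most one prime from $\tau$ divides~$|K|$.

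If $L=J_1$, then $7$ or $19$ is good, so two factors are isomorphic to $J_1$ by Lemmas~\ref{l:good} and~\ref{l:ident}(1). A third factor would give the forbidden order $3\cdot7\cdot19$. Since $|\Out S|=2$, we get $\ov G=S$.

Let $L=R(q)$, so that $k=2$. There are now three primes $c,d,f\in\tau$ not dividing $|K|$, and we may assume that $c$ and $d$ are good. Then $3$, $c$, and $d$ divide both $|S_1|$ and $|S_2|$. It follows that no two primes from $\sigma$ are adjacent in $\Gamma(S_i)$, since an element of the other factor would complete them to a forbidden order. By Lemma~\ref{l:ident}(2), $S_i\simeq L$ whenever $f$ divides $|S_i|$.

Suppose that $f\nmid|S|$. Then $F$ contains a Sylow $f$-subgroup of $\ov G$. Since $cf\in\omega(\ov G)$, some $\varphi\in F$ of order $f$ centralizes an element of order $c$ in $S$, and hence one in some~$S_i$. It also centralizes an element of order $3$ in the other factor, which gives the forbidden order $3cf$. So we may assume that $S_1\simeq L$.

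Suppose that $\varphi\in F$ has prime order $p>3$. It centralizes a subgroup $R(q_0)$ of $S_1$, where $q=q_0$ or $q=q_0^p$, and elements of orders $2$ and $3$ in~$S_2$. Hence $18p\in\omega(G)$, and $p\in\pi_1\cup\pi_2$ by~\eqref{eq:no}. On the other hand, $q_0^2-q_0+1$ divides both $|R(q_0)|$ and $q^2-q+1$. For a prime divisor $r$ of this number, we have $r\in\pi_3\cup\pi_4$ and $3pr\in\omega(G)$, which is forbidden. Thus $F$ is a $3$-group. So $f$ is good, and $S_2\simeq L$ by Lemma~\ref{l:good}.

Finally, suppose that $\varphi\in F$ has order $3$ and acts nontrivially on~$S_i$. Take $U\leq S_i$ as in Lemma~\ref{l:L}(4). On $U/U'$, the operator $1+\varphi+\varphi^2$ is the trace map of a field extension and so is nonzero. Hence $(g\varphi)^3\in U\setminus U'$ for some $g\in U$, and $g\varphi$ has order $27$, contrary to~\eqref{eq:no}. Therefore $F=1$.
\end{proof}

\begin{lemma}\label{l:rad}
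$K=1$.
\end{lemma}

\begin{proof}
Otherwise, let $V=K/K_0$ be a chief factor of $G$. It is an irreducible $\mathbb F_pS$-module for some $p\in\pi(L)$. Let $g\in S$ have order $n$, and let $h$ be a preimage of $g$ in $G/K_0$. For $v\in V$, the element $(hv)^n$ differs from $h^n\in V$ by $v(1+g+\dots+g^{n-1})$. Hence
\begin{equation}\label{eq:lift}
pn\in\omega(G)\quad\text{whenever}\quad 1+g+\dots+g^{n-1}\neq0\text{ on }V.
\end{equation}
For $p\nmid n$, this condition just says that $C_V(g)\neq0$.

Suppose that $p=2$. Since the Sylow $2$-subgroups of $G$ are abelian, the normal subgroup $C_S(V)$ has odd index in $S$ and so equals~$S$. Then $\omega(G)$ contains $2rs$ or $2\cdot7\cdot19$, contrary to~\eqref{eq:no}.

So $p$ is odd. We use the Frobenius subgroups listed in Lemma~\ref{l:L}. Let $y\in S_i$ generate a complement in one of them whose kernel is a $p'$-group. By Lemma~\ref{l:frob}, $y$ has a fixed point in every nonzero $S_i$-submodule of $V$; this is also clear when $S_i$ acts trivially.

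{\em Case 1: $L=J_1$ and $p\in\{3,5,7\}$.} If $S$ centralizes $V$, we get the forbidden order $11\cdot19\cdot p$. Otherwise some $S_i$ acts faithfully. It has a Frobenius subgroup with complement of order $p$, so $p^2\in\omega(G)$ by Lemma~\ref{l:frob} and~\eqref{eq:lift}, a contradiction.

{\em Case 2: $L=J_1$ and $p>7$, or $L=R(q)$ and $p>3$.} Put $\ell=7$ if $p$ is not in the block of $7$. Otherwise $L=R(q)$, and we put $\ell=r_1$. Some $y\in S_2$ of order $\ell$ has a fixed point in $V$, and some $x\in S_1$ of order $3$ has a fixed point in the $S_1$-module $C_V(y)$. This gives the forbidden order $3\ell p$.

{\em Case 3: $L=R(q)$ and $p=3$.} An element of order $7$ in either factor has a fixed point in~$V$. If the other factor centralized $V$, we would get the forbidden order $3\cdot7\cdot r_1$. So both factors act faithfully, and $C_V(S_2)=0$ by irreducibility. Take an element $x$ of order $9$ in a subgroup $L_2(8)$ of $S_1$, and an element $y$ of order $3$ in a subgroup $2^2{:}3$ of~$S_2$. By Lemma~\ref{l:quad} applied to $x^3$, the subspace
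$$W=V(1+x^3+x^6)=V(x^3-1)^2$$
is nonzero. Then $W_0=C_W(x)$ is a nonzero $S_2$-module on which $S_2$ acts faithfully, so $W_0(y-1)^2\neq0$ by Lemma~\ref{l:frob}. The element $g=xy$ has order $9$, satisfies $g^3=x^3$, and acts on $W_0$ as~$y$. Therefore
$$V(1+g+\dots+g^8)=V(g^3-1)^2(g-1)^2\supseteq W_0(y-1)^2\neq0.$$
By~\eqref{eq:lift}, $27\in\omega(G)$, a contradiction.
\end{proof}

Lemmas~\ref{l:top} and~\ref{l:rad} give $G\simeq L\times L$, which proves Theorems~\ref{th1} and~\ref{th2}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Only $L=L_2(u)$ remains, and for it we recall the construction from~\cite{LMVW}. With $d=(2,u-1)$, take the Frobenius groups $\mathbb F_u\rtimes C_{(u-1)/d}$ and $\mathbb F_{u^2}\rtimes C_{(u+1)/d}$. By Lemma~\ref{l:simple}(3), their direct product is isospectral to $L\times L$. A group isospectral to one with a nontrivial abelian normal subgroup is unrecognizable by~\cite{MS}.
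\end{proof}

\end{document}
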